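\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\TT{\mathbb{T}}
\newcommand\Ok{\mathcal{O}_K}
\newcommand\n{\mathfrak{n}}
\newcommand\B{\mathcal{B}}
\newcommand\DD{\mathcal{D}}
\newcommand\M{\mathfrak{M}}
\newcommand\m{\mathfrak{m}}
\newcommand\vh{\mathbf{h}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[A short proof for forms of differing degrees]{A short proof of the
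theorem of Frei and Madritsch on forms of differing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Frei and Madritsch found an asymptotic formula for the number of zeros,
  in an expanding box, of a system of polynomials of arbitrary degrees over
  the integers of a number field. We give a short, self-contained proof
  under the same condition on the number of variables. A bound for the
  level sets of a smoothed exponential sum yields the minor arc estimate,
  and this estimate forces the singular series and the singular integral to
  converge. Neither of them has to be studied on its own.

  We also show that the original statement needs a restriction on the box
  when linear equations are present, and we prove the corrected statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix a number field $K$, put $n=[K:\QQ]$, and let $\n$ be a nonzero ideal of
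$\Ok$ with $\ZZ$-basis $\omega_1,\ldots,\omega_n$. This basis identifies
$V=K\otimes_\QQ\RR$ with $\RR^n$. With $m=ns$, it identifies $V^s$ with
$\RR^m$ and $\n^s$ with $\ZZ^m$. Let $\B\subseteq[-1,1]^m$ be a box, that
is, a product of $m$ intervals.

For $1\le d\le D$ and $1\le i\le t_d$, let $G_{d,i}\in\Ok[x_1,\ldots,x_s]$
have degree $d$ and leading form $F_{d,i}$. Here $t_d\ge0$ and $t_D\ge1$.
Write $T=t_1+\cdots+t_D$ and $\Delta=\{d: t_d\ge1\}$. Our subject is the
counting function
\[
  N(P)=\#\{x\in\n^s\cap P\B : G_{d,i}(x)=0\text{ for all }d,i\}.
\]
For $d\in\Delta$, let $J_d(x)$ be the matrix with rows $\nabla F_{d,i}(x)$,
and let $B_d$ be the dimension of the affine variety defined by
$\rank J_d(x)<t_d$. Put $B_d=0$ for all other $d$. We suppose throughout
that $B_d<s$, and we set
\[
  \kappa_d=\frac{2^{d-1}}{s-B_d},\qquad
  s_d=\sum_{k=d}^D(k-1)t_k\kappa_k,\qquad
  \DD_d=\sum_{k=1}^d kt_k,\qquad \DD=\DD_D,
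\]
with empty sums equal to zero. Finally, let
\[
  \theta_d=\DD_d(\kappa_d+s_{d+1})+s_{d+1}+\sum_{j=d+1}^Ds_jt_j,
  \qquad \theta=\max_{d\in\Delta\cup\{0\}}\theta_d.
\]

\begin{theorem}\label{thm:main}
  Suppose that $\theta<1$. If the system contains linear polynomials,
  suppose also that $\B$ satisfies \eqref{eq:box} below. Then, for every
  $\delta<(1-\theta)/(2nT+4)$,
  \[
    N(P)=\mathfrak S\mathfrak J\,P^{n(s-\DD)}+O(P^{n(s-\DD)-\delta})
  \]
  as $P\to\infty$, where $\mathfrak S$ and $\mathfrak J$ are the singular
  series and the singular integral.
\end{theorem}

This is the main theorem of Frei and Madritsch \cite[Theorem 1.1]{FM}, with
an explicit $\delta$. The inequality $\theta<1$ is exactly their
hypothesis. Condition \eqref{eq:box} does not appear in \cite{FM}. In
Subsection \ref{subsec:linear} we show that the formula is false without
it, and that the theorem nevertheless determines the behaviour of $N(P)$
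for every box.

\subsection{Earlier work}
For forms of a single degree, the result is due to Birch \cite{Birch} over
$\QQ$ and to Skinner \cite{Skinner} over $K$. Unequal degrees were treated
over $\QQ$ by Schmidt \cite{Schmidt}, and then by Browning and Heath-Brown
\cite{BHB}, who found the condition $\theta<1$. Fewer variables are now
known to suffice in special cases over $\QQ$, see for instance
\cite{RM,DW}. We know of no proof of the general theorem other than the one
in \cite{FM}.

Much of that proof concerns the convergence of $\mathfrak S$ and
$\mathfrak J$. The complete sums are bounded through a study of their
denominator ideals \cite[Lemmas 5.4--5.6]{FM}. The singular integral, where
\cite{FM} repairs a gap in \cite{Skinner}, requires bounds twisted by
units, a dissection according to the norm, and a sum over the unit group
\cite[Lemmas 6.1--6.8]{FM}. We replace these eleven lemmas by Lemma
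\ref{lem:tail}, which deduces both convergence statements at once from the
minor arc estimate.

Arguments of this type have been used before. The closest is that of Diao
and Wurzinger \cite[Section 4.2]{DW}, who bound the tail of the singular
series of one form over $\QQ$ by a minor arc integral. Biggs and Brandes
\cite{BB} obtain the convergence of series and integral in additive
problems from a mean value estimate and a Weyl bound, and they trace the
idea to Heath-Brown and Skorobogatov \cite{HBS}. Here we apply it to the
product of the complete sum and the oscillatory integral. In this form it
uses no arithmetic of $K$.

On the minor arcs we keep the strategy of \cite{BHB,FM}: Birch's rank
argument is applied to one degree after another, and one difference is
taken along multiples of the denominator already found. We shorten it in
three ways. First, the sharp cutoff is removed before differencing, so that
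the terms of higher degree are absorbed into a smooth weight and no
logarithms enter the iteration. Secondly, one pigeonhole argument, Lemma
\ref{lem:shrink}, does the work of both the usual summation over fractional
parts and Davenport's shrinking lemma. Its key step, the isotropy, is taken
from Bernert's proof of the latter \cite[Section 6]{Bernert}. Thirdly, we
count the quotients of successive denominators, which makes the divisor and
unit estimates of \cite[Lemma 4.2]{FM} unnecessary. Smooth weights and
integration over level sets are familiar tools, see for example
\cite{BP,RM,DW}.

No lemma from these papers is assumed. Apart from basic Fourier analysis,
we use only the affine dimension theorem, B\'ezout's inequality, and the
elementary facts recalled in this introduction.

\subsection{The circle method over number fields}
On each space $\RR^k$, and hence on each power of $V$, we use Lebesgue
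measure, the standard inner product $\ip{\cdot}{\cdot}$, the maximum norm
$|\cdot|$, and the distance $\norm{\cdot}$ to $\ZZ^k$ in that norm. Put
$e(y)=e^{2\pi iy}$ for $y\in\RR$, and $\Phi(y)=e(\Tr y)$ for $y\in V$. We
write $\alpha\in V^T$ as $(\alpha_d)_d$ with row vectors
$\alpha_d\in V^{t_d}$, and abbreviate
$\alpha_d\cdot G_d=\sum_i\alpha_{d,i}G_{d,i}$ and
$\alpha\cdot G=\sum_d\alpha_d\cdot G_d$. The torus $\TT=(V/\n)^T$ has
volume $1$. Since the trace form is nondegenerate, orthogonality gives
\begin{equation}\label{eq:circle}
  N(P)=\int_\TT S(\alpha)\dd\alpha,\qquad
  S(\alpha)=\sum_{x\in\ZZ^m\cap P\B}\Phi(\alpha\cdot G(x)).
\end{equation}

For $\gamma\in(K/\n)^T$, let $A(\gamma)$ be the mean value of the periodic
function $\Phi(\gamma\cdot G(x))$ on $\ZZ^m$. For $\beta\in V^T$, let
$I(\beta)=\int_\B\Phi(\beta\cdot F(u))\dd u$. Then
\begin{equation}\label{eq:SJ}
  \mathfrak S=\sum_{\gamma\in(K/\n)^T}A(\gamma),\qquad
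  \mathfrak J=\int_{V^T}I(\beta)\dd\beta.
\end{equation}
We shall prove that the series converges absolutely, and that the integral
does so if $t_1=0$. By the Chinese remainder theorem,
$A(\gamma+\gamma')=A(\gamma)A(\gamma')$ when $\gamma$ and $\gamma'$ have
coprime annihilators in $\Ok$. Hence $\mathfrak S$ equals the Euler product
given in \cite{FM}.

Equip $\Omega=(K/\n)^T\times V^T$ with the product of counting measure and
Lebesgue measure. Let $\Omega(X)$ be the set of $(\gamma,\beta)\in\Omega$
such that $\gamma$ has additive order at most $X$ and $|\beta|\le X$. The
major and minor arcs are defined by
\[
  \iota(\gamma,\beta)=(\gamma_d+P^{-d}\beta_d)_d\in\TT,\qquad
  \M(X)=\iota(\Omega(X)),\qquad \m(X)=\TT\smallsetminus\M(X).
\]

\subsection{Further notation}
We always take $P\ge2$. Implied constants may depend on $K$, the basis, the
polynomials, $\B$ and $\delta$, and on the implied constants in the
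hypotheses of the statement at hand. The following facts hold for
$y,z\in V$ and $0\ne q\in\Ok$.
\begin{enumerate}
\item[(a)] We have $|yz|\ll|y||z|$. Since $q\n\subseteq\n$, it follows that
  $\norm{qy}\ll|q|\norm y$.
\item[(b)] Multiplication by $q$ is a surjective endomorphism of the torus
  $V/\n$, so it preserves Haar measure.
\item[(c)] Let $\rho=|\det(\Tr(\omega_k\omega_l))_{k,l}|\in\NN$. By
  Cramer's rule, $\norm{\rho y}\ll\max_l\norm{\Tr(\omega_ly)}$.
\item[(d)] The positive integer $|N_{K/\QQ}(q)|$ equals $qq'$, where
  $q'\in\Ok$ and $|q'|\ll|q|^{n-1}$.
\end{enumerate}
The polar form $F_{d,i}(y_1|\cdots|y_d)$ is the symmetric multilinear form
with $F_{d,i}(x|\cdots|x)=d!F_{d,i}(x)$. Its coefficients lie in $\Ok$. For
$\vh=(h_1,\ldots,h_{d-1})$, let $\widehat J_d(\vh)$ be the $t_d\times s$
matrix whose $i$-th row consists of the coefficients of the linear form
$x\mapsto F_{d,i}(h_1|\cdots|h_{d-1}|x)$. The letters $h$ and $h_i$ denote
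elements of $\ZZ^m$.

\subsection{Linear polynomials}\label{subsec:linear}
Take $K=\QQ$, $\omega_1=1$, $s\ge2$ and $\B=[0,1]^s$. Each of the two
equations $x_1-1=0$ and $x_1+1=0$ satisfies $\theta<1$. They have the same
singular series and the same leading form, yet $N(P)\sim P^{s-1}$ for the
first and $N(P)=0$ for the second. So \cite[Theorem 1.1]{FM} cannot hold as
stated when $t_1>0$. (The proof of \cite[Lemma 2.2]{FM} begins with $d-2$
differencing steps and does not cover $d=1$.)

Let $W=\{u\in V^s: F_{1,i}(u)=0\text{ for all }i\}$. The condition we need
is the following:
\begin{equation}\label{eq:box}
  \text{none of the $2m$ hyperplanes bounding $\B$ contains $W$.}
\end{equation}
It is vacuous if $t_1=0$, and it loses no information about $N(P)$. Indeed,
if it fails for the $k$-th real coordinate, then this coordinate is
constant on the zeros of the system. For large $P$, either $N(P)=0$, or we
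may replace the $k$-th interval of $\B$ by $[-1,1]$ without changing
$N(P)$.

The example also shows that $I$ need not be integrable when $t_1>0$. In
this case we interpret the integral over $\beta_1$ by Gauss summation:
\begin{equation}\label{eq:gauss}
  \mathfrak J=\int\Big(\lim_{\tau\to0^+}\int_{V^{t_1}}
  I(\beta)e^{-\tau\ip{\beta_1}{\beta_1}}\dd\beta_1\Big)
  \dd\beta_2\cdots\dd\beta_D.
\end{equation}
This agrees with \eqref{eq:SJ} whenever $I$ is integrable.

Sections \ref{sec:sums}--\ref{sec:major} prove Theorem \ref{thm:main} for
$t_1=0$. Section \ref{sec:linear} supplies the additions needed for
$t_1>0$.

\section{Exponential sums}\label{sec:sums}

For a function $f$ on $\ZZ^m$ supported in $|x|\le2P$, put
$\Sigma(f)=(5P)^{-m}\sum_xf(x)$. A \emph{weight} is a smooth function
$w:\RR^m\to\CC$, supported in $[-2,2]^m$, whose derivatives of each order
$k\ge0$ are $O_k(1)$. If $w$ is a weight, then so is
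$u\mapsto w(u+z)\overline{w(u)}$, uniformly in $z$. So is $w\,e(\psi)$, for
any real polynomial $\psi$ of bounded degree with bounded coefficients.
Repeated summation by parts gives
\begin{equation}\label{eq:decay}
  \sum_xw(x/P)e(\ip\xi x)\ll_k P^m(1+P\norm\xi)^{-k}
  \qquad(\xi\in\RR^m,\ k\in\NN).
\end{equation}

Fix a weight $w_0$ with $0\le w_0\le1$ and $w_0=1$ on $[-1,1]^m$, and
define
\[
  f_{\alpha,\xi}(x)=w_0(x/P)\,\Phi(\alpha\cdot G(x))\,e(\ip\xi x),\qquad
  L_\xi(\alpha)=|\Sigma(f_{\alpha,\xi})|\le1.
\]
On $\ZZ^m$ we have $\one_{P\B}(x)=\int_{[0,1]^m}c(\xi)e(\ip\xi x)\dd\xi$,
where $c(\xi)\ll\prod_k\min\{P,\norm{\xi_k}^{-1}\}$ is a product of
geometric sums. Hence, for every measurable $E\subseteq\TT$,
\begin{equation}\label{eq:smooth}
  \int_E|S(\alpha)|\dd\alpha\ll
  P^m(\log P)^m\sup_\xi\int_EL_\xi(\alpha)\dd\alpha.
\end{equation}
We therefore study $L_\xi$, after two preparatory lemmas.

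\begin{lemma}\label{lem:shrink}
  Let $\Gamma$ be a real symmetric $m\times m$ matrix, and let
  $1\le H\le U\le R$. Then
  \[
    U^{-m}\sum_{|h|\le U}(1+R\norm{\Gamma h})^{-m-1}\ll
    H^{-m}\,\#\Big\{|h|\le H:\norm{\Gamma h}\le\frac H{UR}\Big\},
  \]
  with an implied constant depending only on $m$.
\end{lemma}

\begin{proof}
  Let $Z$ be the cardinality on the right, and let
  $y(h)\in[-\frac12,\frac12)^m$ be congruent to $\Gamma h$ modulo $\ZZ^m$.
  Tile $\RR^m$ by cubes of side $1/(5mR)$, and let $\mathcal H$ be the set
  of $|h|\le U$ for which $y(h)$ lies in a given cube. Since
  $\sum_{k\in\ZZ^m}(1+|k|)^{-m-1}$ converges, it suffices to prove that
  $\#\mathcal H\ll(U/H)^mZ$.

  Let $(x,y)$ and $(x',y')$ each be a difference of two of the points
  $(h,y(h))$, $h\in\mathcal H$. Then $y\equiv\Gamma x$ and
  $y'\equiv\Gamma x'$ modulo $\ZZ^m$. As $\Gamma$ is symmetric,
  $\ip x{y'}-\ip{x'}y$ is an integer. Its absolute value is at most
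  $2m\cdot2U/(5mR)<1$, so it vanishes. Thus the differences span an
  isotropic subspace for the standard symplectic form on $\RR^{2m}$, and
  such a subspace has dimension at most $m$.

  The points $(h/U,Ry(h))$, $h\in\mathcal H$, therefore form a set of
  diameter at most $2$ in an affine space of dimension at most $m$. Split
  this set into $O((U/H)^m)$ parts of diameter at most $H/U$. If $h$ and
  $h_0$ belong to the same part, then $h-h_0$ is counted by $Z$. So each
  part has at most $Z$ elements.
\end{proof}

Suppose now that the frequencies of degree greater than $d$ have a common
approximate denominator. By this we mean that $0\ne q\in\Ok$ and $Q\ge1$
satisfy
\begin{equation}\label{eq:approx}
  |q|\ll Q,\qquad \norm{q\alpha_j}\ll QP^{-j}\quad(d<j\le D).
\end{equation}
The corresponding terms then vary slowly along multiples of $q$.

\begin{lemma}\label{lem:slow}
  Under \eqref{eq:approx}, there is a real polynomial $\psi$ of degree at
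  most $D$, with coefficients $O(1)$, such that for all $x,h\in\ZZ^m$,
  \[
    \Phi\Big(\sum_{j>d}\alpha_j\cdot\big(G_j(x+qh)-G_j(x)\big)\Big)
    =e\big(\psi(x/P,Qh/P)\big).
  \]
\end{lemma}

\begin{proof}
  Write $q\alpha_{j,i}=\nu+\eta$ with $\nu\in\n$ and $|\eta|\ll QP^{-j}$.
  We have $G_{j,i}(x+qh)-G_{j,i}(x)=q\widetilde G(x,h)$, where each term of
  $\widetilde G$ has some degree $a$ in $x$ and some degree $b\ge1$ in $h$,
  with $a+b\le j$, and its coefficient is $q^{b-1}$ times a fixed element
  of $\Ok$. As $\Phi(\nu\widetilde G(x,h))=1$, the pair $(j,i)$ contributes
  the factor $\Phi(\eta\widetilde G(x,h))$. In the variables $x/P$ and
  $Qh/P$, the coefficients of $\eta\widetilde G$ are
  $\ll QP^{-j}\cdot Q^{b-1}P^a(P/Q)^b\le1$.
\end{proof}

\begin{lemma}\label{lem:weyl}
  Let $d\in\Delta$ with $d\ge2$, assume \eqref{eq:approx}, and let
  $1\le H\le P/Q$. For $\vh=(h_1,\ldots,h_{d-1})$, define
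  $\Gamma(\vh)\in\RR^m$ by
  $\ip{\Gamma(\vh)}x=\Tr(q\alpha_d\widehat J_d(\vh)x)$ for $x\in V^s$. Then
  \[
    L_\xi(\alpha)^{2^{d-1}}\ll H^{-(d-1)m}\,
    \#\big\{|\vh|\le H:\norm{\Gamma(\vh)}\le QH^{d-1}P^{-d}\big\}.
  \]
\end{lemma}

\begin{proof}
  Write $\partial_hf(x)=f(x+h)\overline{f(x)}$. If $f$ is supported in
  $|x|\le2P$, and if $r\in\Ok$ and $U\ge1$ satisfy $|r|U\ll P$, then van
  der Corput's inequality reads
  \[
    |\Sigma(f)|^2\ll U^{-m}\sum_{|h|\le U}|\Sigma(\partial_{rh}f)|.
  \]
  To see this, replace $f(x)$ by the average of $f(x+ru)$ over
  $u\in\ZZ^m\cap[0,U]^m$, apply Cauchy's inequality to the $O(P^m)$ values
  of $x$ that contribute, and expand the square.

  We use this once with $r=q$ and $U_1=P/Q$, and then $d-2$ times with
  $r=1$ and $U_2=\cdots=U_{d-1}=P$. With Cauchy's inequality between the
  steps, we get
  \[
    L_\xi(\alpha)^{2^{d-1}}\ll(U_1\cdots U_{d-1})^{-m}\sum_{|h_i|\le U_i}
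    |\Sigma(\partial_{h_{d-1}}\cdots\partial_{h_2}\partial_{qh_1}
    f_{\alpha,\xi})|.
  \]
  By Lemma \ref{lem:slow}, the first difference turns the terms with $j>d$
  into a factor that can be absorbed into the weight. After all $d-1$
  differences, the terms with $j<d$ and the twist by $\xi$ have become
  constant. The differenced function thus equals
  $w(x/P)e(\ip{\Gamma(\vh)}x)$ for some weight $w$, and \eqref{eq:decay}
  gives
  \[
    L_\xi(\alpha)^{2^{d-1}}\ll(U_1\cdots U_{d-1})^{-m}\sum_{|h_i|\le U_i}
    (1+R\norm{\Gamma(\vh)})^{-m-1},\qquad R=P.
  \]
  When the other variables are fixed, the map $h_i\mapsto\Gamma(\vh)$ is
  given by a symmetric matrix, because polar forms are symmetric. Lemma
  \ref{lem:shrink} therefore replaces $U_i$ by $H$, and the summand by the
  indicator function of $\norm{\Gamma(\vh)}\le1/R'$, where
  $R'=RU_i/H\ge P$. This indicator function is
  $\ll(1+R'\norm{\Gamma(\vh)})^{-m-1}$, so we may treat $i=1,\ldots,d-1$ in
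  turn. The last value of $R'$ is $P^d/(QH^{d-1})$.
\end{proof}

\section{The iterative argument}\label{sec:iteration}

From here to the end of Section \ref{sec:major} we assume that $\theta<1$
and $t_1=0$. The next lemma describes the points at which $L_\xi$ is large.

\begin{lemma}\label{lem:iteration}
  Let $0<\lambda\le1$ and $Q_j=\lambda^{-s_j/n}$. There is
  $d\in\Delta\cup\{0\}$, independent of $\alpha$ and $\xi$, with the
  following properties.
  \begin{enumerate}
  \item[(i)] Either $d=0$ or $P^n\ll\lambda^{-(\kappa_d+s_{d+1})}$.
  \item[(ii)] Whenever $L_\xi(\alpha)\ge\lambda$, there are nonzero
    $r_{d+1},\ldots,r_D\in\Ok$ such that
    \[
      |r_j|\ll Q_j/Q_{j+1},\qquad
      \norm{r_jr_{j+1}\cdots r_D\alpha_j}\ll Q_jP^{-j}\qquad(d<j\le D).
    \]
  \end{enumerate}
\end{lemma}

Note that $Q_1\ge\cdots\ge Q_{D+1}=1$. By (a), the bounds in (ii) imply
\eqref{eq:approx} with
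\begin{equation}\label{eq:qQ}
  q=r_{d+1}\cdots r_D,\qquad Q=Q_{d+1}.
\end{equation}
For the proof we need Birch's count of the tuples of deficient rank.

\begin{lemma}\label{lem:count}
  Let $d\in\Delta$, $d\ge2$ and $H\ge1$. The number of $|\vh|\le H$ with
  $\rank\widehat J_d(\vh)<t_d$ is $O(H^{(d-1)m-n(s-B_d)})$.
\end{lemma}

\begin{proof}
  The rank condition defines a cone in $\overline K^{(d-1)s}$. On the
  diagonal we have $\widehat J_d(x,\ldots,x)=(d-1)!J_d(x)$, so the cone
  meets the diagonal in dimension $B_d$. The diagonal has codimension
  $(d-2)s$, and every component of the cone meets it at the origin. By the
  affine dimension theorem \cite[Proposition I.7.1]{Hartshorne}, the cone
  has dimension at most $B_d+(d-2)s$.

  An affine variety of dimension $k$ and bounded degree has
  $O((\#\mathcal A)^k)$ points with all coordinates in a given finite set
  $\mathcal A\subset K$. This follows by induction on $k$: on each
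  component of positive dimension, fix the value of a nonconstant
  coordinate and apply B\'ezout's inequality. Now take
  $\mathcal A=\{y\in\n:|y|\le H\}$, which has $O(H^n)$ elements.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iteration}]
  Property (ii) is vacuous for $d=D$. Suppose that it holds for some
  $d\ge1$. It suffices to show that either $d\in\Delta$ and (i) holds, or
  (ii) holds for $d-1$. If $d\notin\Delta$, take $r_d=1$.

  Let $d\in\Delta$, use the notation \eqref{eq:qQ}, and put
  $H=C\lambda^{-\kappa_d/n}$ with a large constant $C\ge1$. If $H>P/Q$,
  then (i) holds. Otherwise, let $L_\xi(\alpha)\ge\lambda$. The number of
  tuples counted in Lemma \ref{lem:weyl} is
  \[
    \gg\lambda^{2^{d-1}}H^{(d-1)m}=C^{n(s-B_d)}H^{(d-1)m-n(s-B_d)},
  \]
  with an implied constant independent of $C$. If $C$ is large enough,
  Lemma \ref{lem:count} shows that $\widehat J_d(\vh)$ has rank $t_d$ for
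  one of these tuples.

  Let $M$ be an invertible $t_d\times t_d$ submatrix of
  $\widehat J_d(\vh)$. Its entries lie in $\Ok$ and are $O(H^{d-1})$. The
  coordinates of $\Gamma(\vh)$ are the numbers $\Tr(\omega_ly)$, where $y$
  runs through the entries of $q\alpha_d\widehat J_d(\vh)$. Hence (c) gives
  \[
    \norm{\rho q\alpha_dM}\ll QH^{d-1}P^{-d}.
  \]
  Multiply by the adjugate of $M$ and use (a). With $r_d=\rho\det M$, we
  find that
  \[
    |r_d|\ll H^{(d-1)t_d},\qquad
    \norm{r_dq\alpha_d}\ll QH^{(d-1)t_d}P^{-d}.
  \]
  Since $H^{(d-1)t_d}\ll Q_d/Q_{d+1}$, this proves (ii) for $d-1$.
\end{proof}

\section{Minor arcs}\label{sec:minor}

\begin{lemma}\label{lem:minor}
  For $1\le X\le P$, we have
  \[
    \int_{\m(X)}|S(\alpha)|\dd\alpha\ll
    P^{n(s-\DD)}X^{\theta-1}(\log P)^m.
  \]
\end{lemma}

\begin{proof}
  Let $0<\lambda\le1$, and take $d$ from Lemma \ref{lem:iteration}. There
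  are $\ll\prod_{j>d}(Q_j/Q_{j+1})^n=Q_{d+1}^n$ possible tuples
  $(r_j)_{j>d}$. By (b), each confines $\alpha$ to a set of volume
  $\ll\prod_{j>d}(Q_jP^{-j})^{nt_j}$. Using (i), we obtain
  \begin{equation}\label{eq:level}
    \vol\{\alpha\in\TT:L_\xi(\alpha)\ge\lambda\}
    \ll P^{-n\DD}P^{n\DD_d}\lambda^{-s_{d+1}-\sum_{j>d}s_jt_j}
    \ll P^{-n\DD}\lambda^{-\theta_d}\le P^{-n\DD}\lambda^{-\theta}.
  \end{equation}

  Next we show that $L_\xi\ll1/X$ on $\m(X)$. Let $\alpha\in\m(X)$ with
  $\lambda=L_\xi(\alpha)>0$, and apply Lemma \ref{lem:iteration} again. If
  $d\ne0$, then $\kappa_d+s_{d+1}\le\theta_d<1$, so (i) gives
  $\lambda\ll P^{-n}\le1/X$. If $d=0$, take $q$ from \eqref{eq:qQ} and put
  $k=|N_{K/\QQ}(q)|$. As $s_1\le\theta_0<1$, we have
  $Q_1^n\le\lambda^{-1}$. Thus (a), (d) and \eqref{eq:approx} give
  \[
    k\ll\lambda^{-1},\qquad
    \norm{k\alpha_j}\ll\lambda^{-1}P^{-j}\quad(1\le j\le D).
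  \]
  So $\alpha\in\M(C/\lambda)$ for some constant $C$, and therefore
  $\lambda<C/X$.

  Integrating \eqref{eq:level} over $0<\lambda\ll1/X$ now shows that
  $\int_{\m(X)}L_\xi\ll P^{-n\DD}X^{\theta-1}$, uniformly in $\xi$. The
  lemma follows from \eqref{eq:smooth}.
\end{proof}

\section{Major arcs: singular series and singular integral}
\label{sec:major}

\begin{lemma}\label{lem:major}
  For $1\le X\le P$ and $(\gamma,\beta)\in\Omega(X)$, we have
  \[
    P^{-m}S(\iota(\gamma,\beta))=A(\gamma)I(\beta)+O(X^2/P).
  \]
\end{lemma}

\begin{proof}
  For $|x|\ll P$, we have
  \[
    \Phi(\iota(\gamma,\beta)\cdot G(x))
    =\Phi(\gamma\cdot G(x))\,\Phi(\beta\cdot F(x/P))+O(X/P).
  \]
  Let $k\le X$ be the order of $\gamma$, and tile $\RR^m$ by the translates
  of $[0,k)^m$ under $k\ZZ^m$. On the lattice points of each tile, the
  first factor has mean value $A(\gamma)$. On each tile inside $P\B$, the
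  second factor varies by $O(kX/P)$. The sum over such a tile is therefore
  $A(\gamma)$ times the integral of the second factor over the tile, up to
  an error $O(k^mX^2/P)$. The tiles that meet the boundary of $P\B$
  contribute $O(kP^{m-1})$ to both the sum and the integral. It remains to
  add up the tiles.
\end{proof}

The following lemma settles all questions of convergence.

\begin{lemma}\label{lem:tail}
  For $X\ge3$, we have
  \[
    \int_{\Omega\smallsetminus\Omega(X)}|A(\gamma)I(\beta)|
    \ll X^{\theta-1}(\log X)^m.
  \]
  Moreover, $\mathfrak S$ and $\mathfrak J$ converge absolutely, and
  $\int_\Omega AI=\mathfrak S\mathfrak J$.
\end{lemma}

\begin{proof}
  The statement does not involve $P$, so we are free to choose
  $P=X^{2nT+4}$. Distinct points of $\TT$ of order at most $2X$ have
  distance at least $(2X)^{-2}>4X/P$. Hence $\iota$ is injective on
  $\Omega(2X)$, where it multiplies measures by $P^{-n\DD}$. There are
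  $O(X^{nT+1})$ such points, so $\Omega(2X)$ has measure $O(X^{2nT+1})$. By
  Lemma \ref{lem:major},
  \begin{equation}\label{eq:L1}
    \int_{\Omega(2X)}\big|P^{-m}S\circ\iota-AI\big|\ll X^{2nT+3}/P=X^{-1}.
  \end{equation}
  Being injective on $\Omega(2X)$, the map $\iota$ sends
  $\Omega(2X)\smallsetminus\Omega(X)$ into $\m(X)$. Lemma \ref{lem:minor}
  therefore gives
  \[
    \int_{\Omega(2X)\smallsetminus\Omega(X)}|AI|
    \ll P^{-n(s-\DD)}\int_{\m(X)}|S(\alpha)|\dd\alpha+X^{-1}
    \ll X^{\theta-1}(\log X)^m.
  \]
  Summing this bound over $X,2X,4X,\ldots$ proves the first assertion.

  In particular, $\sum_\gamma|A(\gamma)|\cdot\int|I(\beta)|\dd\beta$ is
  finite. Since $A(0)=1$, the integral is finite. The sum does not depend
  on $\B$, and for $\B=[-1,1]^m$ the integral is positive. So the sum is
  finite as well, and Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $t_1=0$]
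  Let $P$ be large and $X=P^{1/(2nT+4)}$. We apply \eqref{eq:circle} and
  Lemma \ref{lem:minor}, followed by \eqref{eq:L1} and Lemma
  \ref{lem:tail}. This yields
  \[
    \frac{N(P)}{P^{n(s-\DD)}}
    =\int_{\Omega(X)}P^{-m}S\circ\iota+O(X^{\theta-1}(\log P)^m)
    =\mathfrak S\mathfrak J+O(X^{\theta-1}(\log P)^m).\qedhere
  \]
\end{proof}

\section{Systems with linear polynomials}\label{sec:linear}

Now let $t_1>0$, and assume $\theta<1$ and \eqref{eq:box}. We change the
cutoff away from the zeros of the linear polynomials, so that it becomes
smooth in the directions transverse to $W$.

As $B_1<s$, the forms $F_{1,i}$ are linearly independent. Choose
$v_1,\ldots,v_{t_1}\in K^s$ such that $(F_{1,i}(v_k))_{i,k}$ is the
identity matrix, and $a\in\NN$ such that all $av_k$ lie in $\n^s$. Put
\[
  \pi(x)=x-\sum_kG_{1,k}(x)v_k,\qquad \pi_0(x)=x-\sum_kF_{1,k}(x)v_k.
\]
Then $\pi_0$ is the projection onto $W$ with kernel $\sum_kVv_k$, and
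$\pi-\pi_0$ is constant. Since $\pi$ fixes every zero of the system, we
have $N(P)=\int_\TT S^*(\alpha)\dd\alpha$, where
\[
  S^*(\alpha)=\sum_{x\in\ZZ^m}\one_{P\B}(\pi(x))\,w_0(x/P)\,
  \Phi(\alpha\cdot G(x)).
\]

\subsection{Minor arcs}
We have $a\pi(x)\in\ZZ^m$ for $x\in\ZZ^m$. Expanding
$\one_{aP\B}(a\pi(x))$ as a Fourier integral gives \eqref{eq:smooth} for
$S^*$, with the supremum restricted to $\xi$ orthogonal to $\ker\pi_0$. We
consider only such $\xi$. Fix a small $\epsilon>0$ and replace $s_1$, which
equals $s_2$, by $s_2+\epsilon$. This increases $\theta_0$ by
$(1+t_1)\epsilon$ and leaves the other $\theta_d$ unchanged. For small
$\epsilon$, the inequalities for $\theta$ and $\delta$ in Theorem
\ref{thm:main} persist.

The only step missing from the proof of Lemma \ref{lem:iteration} is the
one from $d=1$ to $d=0$. We claim that $r_1=\rho a$ always works. Let
$L_\xi(\alpha)\ge\lambda$, let $q$ and $Q=Q_2$ be as in \eqref{eq:qQ}, and
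put $U=P/Q$. By (c), it suffices to show for all $k,l$ that
\begin{equation}\label{eq:eta}
  \norm\eta\ll Q_1/P=\lambda^{-\epsilon/n}/U,\qquad\text{where }
  \eta=\Tr(\omega_laq\alpha_{1,k}).
\end{equation}
We may assume that $U\ge1$. Let $h=a\omega_lv_k\in\ZZ^m$, so that
$\ip\xi{qh}=0$. For $b\in\ZZ$, Lemma \ref{lem:slow} gives
\[
  f_{\alpha,\xi}(x+bqh)=\zeta(x)\,
  w_0\Big(\frac xP+\frac bU\cdot\frac{qh}Q\Big)\,
  e\Big(\psi\Big(\frac xP,\frac bUh\Big)\Big)\,e(b\eta),
  \qquad|\zeta(x)|=1.
\]
Fix a smooth function $\chi\ge0$ supported in $[-2,2]$ and equal to $1$ on
$[-1,1]$. The sum $\sum_b\chi(b/U)f_{\alpha,\xi}(x+bqh)$ vanishes unless
$|x|\ll P$. By the one-dimensional case of \eqref{eq:decay}, it is
$\ll_jU(1+U\norm\eta)^{-j}$ for every $j\in\NN$. Summing over $x$ and using
$\sum_b\chi(b/U)\ge U$, we obtain $\lambda\ll_j(1+U\norm\eta)^{-j}$. Any
$j\ge n/\epsilon$ now gives \eqref{eq:eta}.

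Thus Lemma \ref{lem:iteration} holds, and Lemma \ref{lem:minor} follows for
$S^*$ with the same proof.

\subsection{Major arcs}
The condition $\pi(x)\in P\B$ consists of $2m$ inequalities, and replacing
$\pi$ by $\pi_0$ shifts each of them by $O(1)$. If the relevant coordinate
of $\pi_0$ is not identically zero, the shift affects $O(P^{m-1})$ points
with $|x|\le2P$. If it is identically zero, then the endpoints of the
corresponding interval of $\B$ are nonzero by \eqref{eq:box}, and the shift
has no effect for large $P$. So we may replace $\pi$ by $\pi_0$ in $S^*$
with an error $O(P^{m-1})$.

The function $w_0$ is Lipschitz with compact support, and the boundary of
$\pi_0^{-1}(\B)$ lies in finitely many hyperplanes. The proof of Lemma
\ref{lem:major} therefore applies to $S^*$, with $I$ replaced by
\[
  I^*(\beta)=\int_{V^s}\one_\B(\pi_0(u))\,w_0(u)\,
  \Phi(\beta\cdot F(u))\dd u.
\]
The rest of Section \ref{sec:major} now applies word for word. It shows
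that $\mathfrak S$ and $\int I^*$ converge absolutely, and that the
asymptotic formula holds with $\int I^*$ in place of $\mathfrak J$.

It remains to see that $\int I^*=\mathfrak J$. Fix
$\beta_2,\ldots,\beta_D$, and write $u=z+\sum_ky_kv_k$ with $z\in W$, so
that $y_k=F_{1,k}(u)$. Integrating over $z$ first, we get
\[
  I(\beta)=\int_{V^{t_1}}g(y)\Phi(\beta_1\cdot y)\dd y,\qquad
  I^*(\beta)=\int_{V^{t_1}}g^*(y)\Phi(\beta_1\cdot y)\dd y,
\]
where $g$ and $g^*$ are bounded and have compact support. The two cutoffs
agree on $W$, so $g(0)=g^*(0)$. By \eqref{eq:box}, the boundary of $\B$
meets $W$ in a null subset of $W$. Dominated convergence therefore shows
that $g$, as well as $g^*$, is continuous at $0$. By Fourier inversion with
Gauss summation, the inner limit in \eqref{eq:gauss} exists and equals
$\rho^{-t_1}g(0)$, both for $I$ and for $I^*$. As $I^*$ is integrable, it
follows that $\mathfrak J=\int I^*$. This completes the proof of Theorem
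\ref{thm:main}.\qed

\end{document}
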